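\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{\bf Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Beyond the product formula for the TASEP on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{TASEP, exclusion process, multi-line queue, Markov chain}
\subjclass[2020]{60C05, 82B20}

\begin{abstract}
Aas and Sj\"ostrand proved that, in the stationary TASEP on a ring, the
order of the large entries is independent of the order of the small ones
whenever the two groups are separated. We treat arbitrary words. For all
rates and all placements of the small entries, we give the optimal upper
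and lower bounds on the conditional probability of an arrangement of the
large entries. It follows that the sorted word is the most probable one, as
conjectured by Lam for equal rates. The product formula itself extends to a
sum of products, and for generic rates it reduces to a single product only
in the separated case.

Finally, we disprove the conjecture of Aas and Sj\"ostrand on the most and
least probable orders of the large entries.
\end{abstract}

\maketitle

\section{Introduction}
In an exclusion process, particles hop between the sites of a graph and no
site ever holds two of them; a standard reference is \cite{liggett}. This
paper concerns the multi-type \emph{totally asymmetric simple exclusion
process (TASEP)} on the ring $\Z/n\Z$. Each particle has a size, and it
overtakes a larger left neighbour at a rate depending only on its own size.

For equal rates, Ferrari and Martin \cite{ferrari-martin} expressed the
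stationary distribution in terms of multi-line queues. Lam \cite{lam} met
the same chain in his study of affine Weyl groups, and Lam and Williams
\cite{lam-williams} introduced general rates. Many stationary probabilities
are now known to factor into Schubert polynomials
\cite{cantini,kim-williams}, and Defant \cite{defant} has recently shown
that all of them are Schubert positive.

Aas and Sj\"ostrand \cite{aas-sjostrand} found the following \emph{product
formula}: if the small entries of a stationary word are conditioned to fill
an interval, then their order is independent of the order of the large
entries. Cantini \cite{cantini} extended this to a model with two families
of rates and with spectral parameters. Both results need the small entries
to fill an interval. For other positions, Aas and Sj\"ostrand asked for
bounds on the correlation. They also conjectured that, given the small
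entries, the most probable order of the large ones is cyclically ascending
and the least probable one is cyclically descending.

Here the small entries may be placed anywhere. Our main theorem says that
the conditional probability of an arrangement of the large entries always
lies between two values given by the product formula, namely those of the
descending and of the ascending arrangement. In particular, the identity is
the most probable permutation. For equal rates this is one of the three
assertions of \cite[Conjecture~1]{lam}. The other two follow from
\cite{ferrari-martin} and \cite{aas}, but to our knowledge this one has
remained open. Behind the theorem is an exact independence property of
multi-line queues that holds for every word. We also extend the product
formula to a sum of products, prove a converse of it, and show that both
halves of the conjecture of Aas and Sj\"ostrand are false, the first one
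even for equal rates.

Section~\ref{sec:results} states the results and Section~\ref{sec:mlq}
recalls multi-line queues. Sections~\ref{sec:first} and~\ref{sec:second}
analyse the last row of a multi-line queue, and the main theorem is deduced
in Section~\ref{sec:proof}. Sums of products are treated in
Section~\ref{sec:exact} and the counterexamples in
Section~\ref{sec:counter}. Section~\ref{sec:open} lists what remains open.

\section{Notation and results}\label{sec:results}
We consider words $w=w_1\dotsm w_n$ over $\{1,\dotsc,r,\infty\}$, with
sites indexed cyclically. The \emph{type} of $w$ is $(m_1,\dotsc,m_r)$,
where $m_i\ge1$ counts the entries equal to $i$. A site holding $\infty$ is
a \emph{hole}. Put
\[
e_j=n-m_1-\dotsb-m_j .
\]
We always assume $e_r\ge1$. This is no restriction, since the largest
letter can be renamed $\infty$; in a permutation we identify $n$ with
$\infty$.

In the TASEP with \emph{inverse rates} $t_1,\dotsc,t_r>0$, an entry $i$
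whose left neighbour is larger swaps with it at rate $1/t_i$. For each type
there is a unique stationary distribution $\pi$, and it is invariant under
cyclic shifts.

Given $1\le k\le r$, we call the entries $1,\dotsc,k$ \emph{small} and all
others, including $\infty$, \emph{large}. Let $w^{(k)}$ be the word $w$
with its large entries replaced by $\infty$. The map $w\mapsto w^{(k)}$
commutes with the dynamics and therefore preserves stationarity. So does
the merging of consecutive sizes that have the same rate. In particular,
$\pi(w)/\pi(w^{(k)})$ is the probability of $w$ given the positions and the
order of its small entries.

We call $w$ \emph{decomposable} if it is a cyclic shift of $uv$, where $u$
consists of the large entries and $v$ of the small ones. The product
formula \cite[Theorem~2.2]{aas-sjostrand} says that in this case
\begin{equation}\label{eq:AS}
\pi(w)=f(u)\,\pi(w^{(k)}),
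\end{equation}
where $f(u)$ does not depend on the order of the entries of $v$.

Let $h_d$ be the complete homogeneous symmetric polynomial of degree $d$.
Let $\bt^{(j)}$ be the list containing $m_i$ copies of $t_i$ for each
$i\le j$, and put $\zeta_j=h_{e_j}(\bt^{(j)},t_j)$. Here is our main
theorem.

\begin{theo}\label{th:main}
Let $1\le k<r$. For every word $w$, decomposable or not, and for all rates,
\[
\prod_{j=k+1}^r\frac{t_j^{e_j}}{\zeta_j}
\;\le\;\frac{\pi(w)}{\pi(w^{(k)})}\;\le\;
\prod_{j=k+1}^r\frac{h_{e_j}(\bt^{(j-1)},t_j)}{\zeta_j}.
\]
Equality holds on the right if and only if $w$ is decomposable with $u$
weakly increasing. It holds on the left if $w$ is decomposable with $u$
weakly decreasing.
\end{theo}

Thus both bounds are values of $f$ in \eqref{eq:AS}, and both are optimal
for every type, every $k$ and all rates. The lower bound is immediate from
multi-line queues, so the substance of the theorem is the upper bound. The
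proof is given in Section~\ref{sec:proof}, where the inequalities are shown
to hold coefficient by coefficient. We first draw two consequences.

\begin{coro}\label{co:lam}
For every type with $r\ge2$ and for all rates, the most probable words are
exactly the cyclic shifts of the weakly increasing word.
\end{coro}
\begin{proof}
Take $k=1$. With a single size of particles the stationary distribution is
uniform, so $\pi(w^{(1)})$ does not depend on $w$.
\end{proof}

\begin{coro}
For equal rates, every permutation $w$ and every $1\le k<n$ satisfy
\[
\pi(w)\le\frac{n!}{n^n}
\qquad\text{and}\qquad
\frac{\pi(w)}{\pi(w^{(k)})}\le\frac{n!}{k!\,n^{n-k}},
\]
with equality for the identity.
\end{coro}
\begin{proof}
The $j$th factor of the upper bound is
$\binom{n-1}{j-1}/\binom nj=j/n$, and $\pi(w^{(1)})=1/n$.
\end{proof}

Next we turn to exact formulas. Fix a set $S$ of $m_1+\dotsb+m_k$ sites.
Let $\Pi_S$ be the matrix whose $(u,v)$ entry is the stationary probability
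of the word that reads $v$ on $S$ and $u$ outside $S$. Here $u$ and $v$
range over the orders of the large and of the small entries. Given that the
small entries fill $S$, the two orders are independent precisely when
$\Pi_S$ has rank one. Let $d(S)$ be the number of pairs $1\le i<j\le n$
with $i\notin S$ and $j\in S$, minimized over the cyclic shifts of $S$.
Then $d(S)=0$ if and only if $S$ is a cyclic interval.

\begin{theo}\label{th:rank}
\leavevmode
\begin{enumerate}
\item[(a)] For all rates, $\Pi_S$ has rank at most $2^{d(S)}$. That is,
there is a formula
\[
\Pi_S(u,v)=\sum_{a=1}^{2^{d(S)}}f_a(u)g_a(v).
\]
\item[(b)] If $d(S)>0$ and $2\le k<r$, then $\Pi_S$ has rank at least two
for all $(t_1,\dotsc,t_r)$ outside the zero set of a nonzero polynomial.
\item[(c)] For permutations with equal rates, $\Pi_S$ has rank one if and
only if $S$ is a cyclic interval.
\end{enumerate}
\end{theo}

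The product formula is the case $d(S)=0$ of (a), and parts (b) and (c) are
its converse. The cases $k=1$ and $k=r$ are excluded from (b) because
$\Pi_S$ then has only one column or one row.

For example, take permutations with $n=4$, $k=2$ and equal rates. The words
$1234$, $1243$, $1324$ and $1423$ have probabilities $9/96$, $3/96$, $3/96$
and $5/96$. Given $12{*}{*}$, the two orders of $3$ and $4$ have
probabilities $3/4$ and $1/4$, which are the bounds of
Theorem~\ref{th:main}. Given $1{*}2{*}$, they have probabilities $3/8$ and
$5/8$. Here $d(S)=1$ and the matrix
$96\,\Pi_S=\left(\begin{smallmatrix}3&5\\5&3\end{smallmatrix}\right)$ has
rank two.

An order of the large entries of a permutation is \emph{cyclically
ascending} if it is a cyclic shift of the increasing order, and
\emph{cyclically descending} if it is a cyclic shift of the decreasing one.
Conjecture~8.1 of \cite{aas-sjostrand} asserts that, for every placement of
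the small entries, the most probable order is cyclically ascending and the
least probable order is cyclically descending. It was verified there for
equal rates and $n\le10$. Theorem~\ref{th:main} proves it, for all rates,
when the small entries fill a cyclic interval. In general it is false.

\begin{theo}\label{th:counter}
\leavevmode
\begin{enumerate}
\item[(a)] Let all rates be equal, let $b\ge16$ and let $1\le C<(b+1)/16$.
For all sufficiently large $n$ there is a placement of the $n-2b$ smallest
entries, given which some order of the $2b$ largest entries is more than
$C$ times as probable as all cyclically ascending orders together.
\item[(b)] Let $n=8$, let $t_5=t_6=\eps$ and let all other $t_i$ equal $1$.
If $\eps$ is small enough, then given $12{*}{*}34{*}{*}$ the order $8576$
is less probable than each cyclically descending order.
\end{enumerate}
\end{theo}

\section{Queues and multi-line queues}\label{sec:mlq}
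We use the terminology of \cite{aas-sjostrand}.

\subsection{Queues}
A \emph{queue} is a ring of $n$ sites, some of which are \emph{terminal}.
It takes as input a word $x$ of type $(m_1,\dotsc,m_k)$, whose holes are
regarded as particles of size $k+1$. The particles enter in order of
increasing size. The particle $x_i$ first \emph{visits} site $i$ of the
queue, and it goes on visiting sites cyclically to the right until it finds
a free terminal site, where it settles. A particle that finds none is
discarded. The output is the word formed by the settled particles, with
holes at the non-terminal sites.

A non-terminal site whose first visitor has size $i\le k+1$ contributes a
factor $t_i$, and the product of these factors is the \emph{weight} of the
queue with respect to $x$. Interchanging two consecutive particles of the
same size does not change the union of their paths. Hence the order among
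equal particles affects neither the output nor the size of the first
visitor of any site.

\subsection{Multi-line queues}
A \emph{multi-line queue} of type $(m_1,\dotsc,m_r)$ consists of $r$
queues, called rows, where row $j$ has $n-e_j$ terminal sites. The first
row receives the word $\infty\dotsm\infty$ and every other row receives the
output of the row above it. The weight of the multi-line queue is the
product of the weights of its rows. We write $[w]$ for the total weight of
the multi-line queues whose last row has output $w$. For instance,
$[w^{(1)}]=t_1^{e_1}$.

The next theorem is due to Ferrari and Martin \cite{ferrari-martin} for
equal rates. For general rates it was conjectured by Ayyer and Linusson
\cite{ayyer-linusson} and proved by Arita and Mallick \cite{arita-mallick}.
The normalizing constant is computed in \cite[Theorem~7.2]{aas-sjostrand}.

\begin{theo}\label{th:mlq}
For every word $w$ of type $(m_1,\dotsc,m_r)$ we have
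$\pi(w)=[w]/(\zeta_1\dotsm\zeta_r)$.
\end{theo}

\section{The first lemma}\label{sec:first}
In this section and the next, $v$ is a word of length $n$ and type
$(m_1,\dotsc,m_k)$, with $k\ge1$ and with $e=e_k\ge2$ holes. A \emph{run}
of $v$ is a maximal cyclic interval of holes, and a \emph{block} is a
maximal cyclic interval of particles. For a nonempty proper subset $A$ of
the holes, let $v+A$ be the word obtained by writing $k+1$ at the sites of
$A$.

Consider the queue whose terminal sites are the sites of the particles of
$v$. Let $x$ have the same type as $v$, and send only the finite entries of
$x$ through this queue. We write $x\to v$ if the result is $v$. In that
case let $U(x,v)$ be the set of holes of $v$ that are not visited. Let
$\wt(x,v)$ be the product, over the visited holes, of $t_i$, where $i$ is
the size of the first visitor. (The visited holes are the covered vacancies
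of \cite{ayyer-linusson}.)

\begin{lemma}\label{lm:first}
\leavevmode
\begin{enumerate}
\item[(a)] We have
\[
[v+A]=\sum_{\substack{x\to v\\ A\subseteq U(x,v)}}
t_{k+1}^{|U(x,v)|-|A|}\,\wt(x,v)\,[x].
\]
\item[(b)] The sets $U(x,v)$ with $x\to v$ are exactly the sets consisting
of an initial segment, possibly empty, of each run of $v$. The set of all
holes occurs only for $x=v$.
\end{enumerate}
\end{lemma}
\begin{proof}
In a multi-line queue with output $v+A$, the terminal sites of the last row
are the particle sites of $v$ together with $A$. The rows above have some
output $x$, and for given $x$ they have total weight $[x]$.

As long as no site of $A$ is visited, the finite entries of $x$ move
exactly as in the definition of $x\to v$. The first of them to visit a site
of $A$ would settle there, and then the output would not be $v+A$. So the
output is $v+A$ if and only if $x\to v$ and $A\subseteq U(x,v)$. In that
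case the sites of $U(x,v)\setminus A$ are first visited by particles of
size $k+1$, and the other non-terminal sites contribute $\wt(x,v)$. This
proves (a).

A particle that visits a hole also visits the rest of its run, so the
unvisited holes form an initial segment of each run. Conversely, let such
segments be prescribed. For each run that is not equal to its segment, take
the particle that follows the run in $v$ and move it to the first site of
the run outside the segment. In the resulting word $x$, every particle
settles at the first terminal site that it meets. Hence $x\to v$, and
$U(x,v)$ is the prescribed set.

Finally, if no hole is visited, then all particles of $x$ start at terminal
sites. None of them moves, so $x=v$.
\end{proof}

\section{The second lemma}\label{sec:second}
The way in which $U(x,v)$ is divided among the runs depends on $v$ in a
complicated manner. We shall see that its size does not. For
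$1\le\ell\le e$, put
\[
W_\ell(v)=\sum_{\substack{x\to v\\ |U(x,v)|=\ell}}\wt(x,v)\,[x].
\]

Consider first the example $v=1\infty2\infty$, for which
$[v]=t_1^3t_2(t_1+t_2)$. The words $x\to v$ that leave one hole unvisited
are $\infty\infty21$ and $12\infty\infty$, and
\[
W_1(v)=t_1\cdot t_1^3t_2^2+t_2\cdot t_1^3(t_1^2+t_1t_2+t_2^2)=(t_1+t_2)[v].
\]
Neither term is divisible by $[v]$, but their sum is.

\begin{lemma}\label{lm:second}
For every word $v$ and every $1\le\ell\le e$,
\[
W_\ell(v)=h_{e-\ell}(\bt^{(k)})\,[v].
\]
\end{lemma}
\begin{proof}
Add a single particle of size $k+1$ with inverse rate $s$. We have
$\sum_p\pi(v+\{p\})=\pi(v)$, where $p$ ranges over the holes. By
Theorem~\ref{th:mlq} and the identity $h_{\ell-1}(s,s)=\ell s^{\ell-1}$,
\[
\sum_p[v+\{p\}]=h_{e-1}(\bt^{(k)},s,s)\,[v]
=\sum_{\ell=1}^e\ell s^{\ell-1}h_{e-\ell}(\bt^{(k)})\,[v].
\]
In Lemma~\ref{lm:first}(a), a word $x$ with $|U(x,v)|=\ell$ occurs for
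exactly $\ell$ choices of $p$. Therefore we also have
\[
\sum_p[v+\{p\}]=\sum_{\ell=1}^e\ell s^{\ell-1}W_\ell(v).
\]
Both formulas hold for all $s>0$, and neither $[v]$ nor $W_\ell(v)$
involves $s$. The lemma follows by comparing coefficients.
\end{proof}

\begin{remark}
Sample a multi-line queue with $k+1$ rows according to its weight. The two
lemmas show that the number of sites of the last row that no small particle
visits is independent of the positions and the order of the small entries
of the output. This holds with no assumption of decomposability.

The idea of combining the sum over all placements of the largest particles
with a local analysis of the last row comes from Aas \cite{aas}, who used
it for a single run and equal rates. It also underlies
\cite{aas-sjostrand}.
\end{remark}

\section{Finishing the proof}\label{sec:proof}
Write $P\preceq Q$ if the polynomial $Q-P$ has nonnegative coefficients.

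\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $2\le j\le r$, put $v=w^{(j-1)}$ and write $w^{(j)}=v+A$, so that
$|A|=m_j$. Consider the sum in Lemma~\ref{lm:first}(a). Keeping only the
term $x=v$ gives
\begin{equation}\label{eq:lower}
t_j^{e_j}\,[w^{(j-1)}]\preceq[w^{(j)}].
\end{equation}
In particular, no bracket is zero. If we instead weaken the condition
$A\subseteq U(x,v)$ to $|U(x,v)|\ge m_j$, then Lemma~\ref{lm:second} gives
\begin{equation}\label{eq:upper}
[w^{(j)}]\preceq
\sum_{\ell=m_j}^{e_{j-1}}t_j^{\ell-m_j}h_{e_{j-1}-\ell}(\bt^{(j-1)})\,[v]
=h_{e_j}(\bt^{(j-1)},t_j)\,[w^{(j-1)}].
\end{equation}
Applying these inequalities for $j=k+1,\dotsc,r$, we obtain
\begin{equation}\label{eq:both}
[w^{(k)}]\prod_{j=k+1}^rt_j^{e_j}\;\preceq\;[w]\;\preceq\;
[w^{(k)}]\prod_{j=k+1}^rh_{e_j}(\bt^{(j-1)},t_j).
\end{equation}
By Theorem~\ref{th:mlq}, these are the asserted bounds.

Now fix positive rates. Equality holds in \eqref{eq:upper} if and only if
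every set $U(x,v)$ with at least $m_j$ elements contains $A$. We apply
Lemma~\ref{lm:first}(b). If $v$ has one run, the condition says that $A$
consists of its first $m_j$ sites.

Suppose instead that $v$ has runs $R_1,\dotsc,R_q$ with $q\ge2$. Choose
$m_j$ holes by filling the runs from their left ends, once in the order
$R_1,\dotsc,R_q$ and once in the order $R_q,\dotsc,R_1$. If the two sets
were equal, this set would meet both $R_1$ and $R_q$, and so it would
contain every hole. That is impossible since $m_j<e_{j-1}$. Thus one of the
two sets does not contain $A$, and the inequality is strict.

It follows that \eqref{eq:upper} is an equality for all $j>k$ if and only
if the large entries of $w$ fill a cyclic interval in weakly increasing
order.

If they fill a cyclic interval in weakly decreasing order, then for each
$j>k$ the word $v$ has one run and $A$ contains its last site. Only $x=v$
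contributes to Lemma~\ref{lm:first}(a), so \eqref{eq:lower} is an equality.
\end{proof}

\begin{remark}\label{re:refined}
If $m_j=1$ and the left neighbour of $j$ in $w$ is larger than $j$, then
every set $U(x,v)$ containing $A$ has at least two elements. The sum in
\eqref{eq:upper} may then start at $\ell=2$, which gives a bound divisible
by $t_j$.
\end{remark}

\section{Exact formulas}\label{sec:exact}
Part (a) of Theorem~\ref{th:rank} is a short consequence of results of
Cantini \cite[Sections~4 and~5]{cantini}. We state them for his parameters
$\tau_i=1/t_i$ and $\nu_i=0$, with the orientation of his ring reversed.
Let $s_i$ interchange the variables $z_i$ and $z_{i+1}$, and put
$\partial_iF=(F-s_iF)/(z_i-z_{i+1})$.

\begin{theo}[Cantini]\label{th:cantini}
There are polynomials $\psi_w(z_1,\dotsc,z_n)$, indexed by the permutations
$w$ and depending on the rates, with the following properties.
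\begin{enumerate}
\item[(i)] As $z_1=\dotsb=z_n\to\infty$, the ratio
$\psi_w/\sum_{w'}\psi_{w'}$ tends to $\pi(w)$.
\item[(ii)] If $w_i<w_{i+1}$ and $w'$ is obtained by swapping these
entries, then $\psi_{w'}=z_{i+1}(1-t_{w_i}z_i)\,\partial_i\psi_w$.
\item[(iii)] We have $\psi_{12\dotsm n}=P_1\dotsm P_n$, where $P_j$ is a
symmetric polynomial in the $n-1$ variables other than $z_j$.
\end{enumerate}
\end{theo}

\begin{proof}[Proof of Theorem~\ref{th:rank}(a)]
Every type arises from the permutation type by merging sizes with equal
rates. Merging replaces rows and columns of $\Pi_S$ by sums of rows and
sums of columns, which cannot increase the rank. So we consider
permutations, and we shift $S$ so that the minimum defining $d(S)$ is
attained.

The polynomial $P_{k+1}\dotsm P_n$ is symmetric in $z_1,\dotsc,z_k$, and
$P_1\dotsm P_k$ is symmetric in $z_{k+1},\dotsc,z_n$. The concatenation
$vu$ is reached from the identity by swaps as in (ii) with $i\ne k$. Those
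with $i<k$ act only on the factor $P_1\dotsm P_k$ and those with $i>k$ only
on the other factor, and the two symmetries are preserved. This gives
Cantini's factorization $\psi_{vu}=F_uG_v$, where $F_u$ depends only on $u$
and $G_v$ only on $v$.

We now bring the small entries to $S$ by $d(S)$ swaps, each of which moves
a small entry $a$ one step to the right past a large entry. The sites of
the swaps depend only on $S$, and the entries $a$ depend only on $S$ and
$v$. In the rule
\[
z_{i+1}(1-t_az_i)\,\partial_i(FG)
=z_{i+1}(1-t_az_i)\bigl((\partial_iF)\,G+(s_iF)\,\partial_iG\bigr),
\]
the prefactor can be absorbed into the factors that depend on $v$. So each
swap at most doubles the number of products. The resulting matrix of
polynomials has rank at most $2^{d(S)}$, and by (i) so has $\Pi_S$.
\end{proof}

For the converse we return to the notation of Section~\ref{sec:first}. Let
$v$ be a word whose particles fill $S$, and assume that it has at least two
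runs. Let $c$ be the last site of a run, and let $B_c$ be the block that
follows it. Let $X_c(v)$ be the set of words $x\to v$ for which $c$ is the
only visited hole.

\begin{lemma}\label{lm:onehole}
Every $x\in X_c(v)$ has a particle at $c$, has exactly one hole in $B_c$,
and agrees with $v$ outside $\{c\}\cup B_c$. Moreover,
$\wt(x,v)=t_{x_c}$.
\end{lemma}
\begin{proof}
The particles of $x$ lie in $S\cup\{c\}$. They do not fill $S$, for then
none of them would move. So $x$ has a particle at $c$ and one hole in $S$.
The hole of $v$ that follows $B_c$ is not visited, so all particles
starting in $\{c\}\cup B_c$ settle in $B_c$. Hence the hole of $x$ in $S$
lies in $B_c$. All other particles settle where they start, and only $x_c$
visits $c$.
\end{proof}

Put
\[
\rho_c(v)=\sum_{x\in X_c(v)}t_{x_c}\frac{[x]}{[v]}.
\]
If exactly one hole is visited, it is the last site of a run. So, writing
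$s=t_{k+1}$ and $g=e-|A|\ge1$, Lemma~\ref{lm:first} gives
\begin{equation}\label{eq:expand}
\frac{[v+A]}{[v]}=s^g+s^{g-1}\sum_{c\notin A}\rho_c(v)
+(\text{lower powers of }s),
\end{equation}
where $c$ ranges over last sites of runs.

\begin{proof}[Proof of Theorem~\ref{th:rank}(b)]
Suppose that all $2\times2$ minors of $\Pi_S$ vanish identically. Adding
the rows in which the entries $k+1$ occupy the same sites, we get
\[
[v+A]\,[v'+A']=[v+A']\,[v'+A]
\]
for all $v,v'$ whose particles fill $S$ and all sets $A,A'$ of $m_{k+1}$
holes. Let $c$ and $c'$ be the last sites of two different runs. Choose $A$
containing $c$ but not $c'$, and let $A'$ be $A$ with $c$ replaced by $c'$.
By \eqref{eq:expand}, the coefficient of $s^{2g-1}$ yields
\begin{equation}\label{eq:rho}
\rho_{c'}(v)-\rho_c(v)=\rho_{c'}(v')-\rho_c(v').
\end{equation}

Put $t_i=\eps^{k-i}$ for $i\le k$ and let $\eps\to0$. Then
$h_{e_j}(\bt^{(j-1)},t_j)/t_j^{e_j}\to1$ for $j\le k$. So by
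\eqref{eq:lower} and \eqref{eq:upper}, we have $[x]/[v]\to1$ for every $x$
of the same type as $v$. Hence $\rho_c(v)$ tends to the number of
$x\in X_c(v)$ with $x_c=k$.

For such an $x$ we may let the particle at $c$ enter last. Then no other
particle moves, and it settles at the hole of $x$ in $B_c$. These words $x$
are therefore exactly those obtained from $v$ by moving one entry $k$ from
$B_c$ to $c$. So $\rho_c(v)$ tends to the number of entries $k$ in $B_c$.

Since $k\ge2$, we can choose $v$ with a $k$ in $B_c$ and a $1$ in $B_{c'}$.
Let $v'$ be obtained by swapping these two entries. Then the limits of the
two sides of \eqref{eq:rho} differ by $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}(c)]
One direction is contained in (a). For the other, let all $t_i=1$, and
suppose that $\Pi_S$ has rank one although $S$ is not a cyclic interval.
Then $2\le k\le n-2$. Merge the sizes $2,\dotsc,k$ and also the sizes
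$k+1,\dotsc,n-1$; the rank is still one. Now $v$ has type $(1,k-1)$, and
$[v+A]/[v]$ does not depend on $v$. If $A$ consists of all holes except
$c$, this ratio is $1+\rho_c(v)$ by \eqref{eq:expand}. So $\rho_c(v)$ does
not depend on $v$.

For a word $x$ of type $(1,k-1)$, the bracket $[x]$ counts the possible
terminal sites in the first row. It is therefore one more than the number
of holes immediately to the left of the entry $1$. Let $\beta=|B_c|$, and
let $\alpha$ and $\alpha'$ be the lengths of the runs before and after
$B_c$. We use Lemma~\ref{lm:onehole} for two words.

Let $v$ have its $1$ at the first site of $B_c$, so that $[v]=\alpha+1$.
There are $\beta$ words in $X_c(v)$ with $x_c=1$, one for each position of
the hole in $B_c$, and each has $[x]=\alpha$. If $x_c=2$, the $1$ must
start at the first site of $B_c$. This gives $\beta-1$ words, each with
$[x]=1$. Thus
\[
\rho_c(v)=\frac{\alpha\beta+\beta-1}{\alpha+1}<\beta .
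\]

Let $v'$ have its $1$ at the first site of the next block, so that
$[v']=\alpha'+1$. Now $X_c(v')$ has $\beta$ elements. The one whose hole is
the last site of $B_c$ has $[x]=\alpha'+2$, and the others have
$[x]=\alpha'+1$. Thus $\rho_c(v')>\beta$, a contradiction.
\end{proof}

\section{Two counterexamples}\label{sec:counter}
In the first counterexample a fixed number of particles live on a growing
ring. This is the regime studied by Aas and Linusson \cite{aas-linusson}.

\begin{proof}[Proof of Theorem~\ref{th:counter}(a)]
For equal rates, reversing a permutation and replacing each $i$ by $n+1-i$
preserves the dynamics, and hence $\pi$. It also preserves cyclically
ascending orders. So we may put $m=2b$, look for a placement of
$m+1,\dotsc,n$, and compare the orders of $1,\dotsc,m$.

Cut the ring into consecutive intervals $G_1,B_1,G_2,B_2$, where
$|B_1|=|B_2|=b$ and the lengths of $G_1$ and $G_2$ differ by at most one.
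Condition on the event that $1,\dotsc,m$ fill $S=B_1\cup B_2$, and let $V$
be their order. For equal rates the rows of a random multi-line queue are
independent. So $V$ is distributed as the output of the queue with terminal
set $S$, fed with a stationary word $X$ whose particles are $1,\dotsc,m-1$.
By merging sizes, we see that for each $j$ the entries $1,\dotsc,j$ of $X$
occupy a uniformly random set of sites.

With probability at least $1-m^2/n$, the word $X$ has no particle in $S$.
We work on this event. Then every particle reaches a block at its left end,
so $V$ is increasing on $B_1$ and on $B_2$. Moreover, a particle starting
in $G_i$ settles in $B_i$ unless $B_i$ is already full.

If $V$ is also cyclically ascending, then $1,\dotsc,b$ fill one block
$B_i$, so they all started in $G_i$. Hence
\begin{equation}\label{eq:asc}
\limsup_{n\to\infty}P(V\text{ is cyclically ascending})\le2\cdot2^{-b}.
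\end{equation}

Let $\sigma$ be the order that reads $1,b+2,b+3,\dotsc,2b$ on $B_1$ and
$2,3,\dotsc,b+1$ on $B_2$. We get $V=\sigma$ if $X$ has the entry $1$ in
$G_1$ and the entries $2,\dotsc,b+1$ in $G_2$. After merging, this is an
event for the type $(1,b)$, which has $n\binom n{b+1}$ equally likely
multi-line queues. It occurs whenever the terminal site of the first row
lies in $G_1$, the second row has a terminal site weakly to its right in
$G_1$, and the other $b$ terminal sites of the second row lie in $G_2$.
Therefore
\begin{equation}\label{eq:sigma}
\liminf_{n\to\infty}P(V=\sigma)\ge\lim_{n\to\infty}
\frac{\binom{|G_1|+1}2\binom{|G_2|}b}{n\binom n{b+1}}
=\frac{b+1}{8}\cdot2^{-b}.
\end{equation}

By \eqref{eq:asc} and \eqref{eq:sigma}, for large $n$ we have
\[
P(V=\sigma)>C\cdot P(V\text{ is cyclically ascending}).
\]
Both sides are averages over the placements of $m+1,\dotsc,n$ outside $S$.
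So the inequality holds conditionally on at least one placement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:counter}(b)]
In the word $12853476$, both $5$ and $6$ have a larger left neighbour. By
Remark~\ref{re:refined} for $j=5,6$ and by \eqref{eq:upper} for $j=7$, we
have $[12853476]=O(\eps^2)$.

The arrays below show the outputs of rows $4$ to $7$ of two multi-line
queues, with dots for holes. The weights of rows $5$ to $7$ are given on
the right.
\[
\begin{array}{cccccccc|l}
1&2&3&4&\cdot&\cdot&\cdot&\cdot&\\
1&2&3&\cdot&\cdot&4&\cdot&5&t_4^2t_5\\
1&2&\cdot&\cdot&3&4&6&5&t_3^2\\
1&2&\cdot&7&3&4&6&5&t_7
\end{array}
\qquad
\begin{array}{cccccccc|l}
2&\cdot&3&\cdot&\cdot&4&\cdot&1&\\
\cdot&2&\cdot&\cdot&3&4&5&1&t_2t_3^2\\
1&2&\cdot&6&3&4&5&\cdot&t_1t_6\\
1&2&7&6&3&4&5&\cdot&t_7
\end{array}
\]
By \eqref{eq:lower}, any word in row $4$ has bracket at least $1$. So the
words with large entries in the orders $8765$ and $7658$ have brackets at
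least $\eps$.

In these arrays, every particle coming from the row above settles at the
first terminal site that it meets. They therefore remain valid if we shift
them by four sites and interchange $1$ with $3$ and $2$ with $4$. This
gives the same bound for the orders $6587$ and $5876$. Thus all four
cyclically descending orders have bracket at least $\eps$, which exceeds
$[12853476]$ when $\eps$ is small.
\end{proof}

\section{Open questions}\label{sec:open}
Our counterexample for the least probable order uses unequal rates. We have
not been able to decide whether that half of the conjecture of Aas and
Sj\"ostrand holds for equal rates. For the most probable order, our proof
needs $32$ large entries and finds the small ones by averaging. It would be
interesting to know the smallest counterexample.

Two questions about Theorem~\ref{th:rank} also remain. The bound $2^{d(S)}$
is sharp for $d(S)\le1$, but we do not expect it to be sharp in general.
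What is the true rank of $\Pi_S$? Finally, part (b) allows an exceptional
set of rates. Is this set in fact empty?

\end{document}
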